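# Adiabatic elimination with a Lindblad slow equation valid for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite-dimensional Lindblad equation whose damping rates split into a slow group and a fast group, with ratio δ. We prove that the slow motion is reproduced for all times, with error O(δ), by a Lindblad equation on a smaller algebra, linked to the original system by two quantum channels. The constant depends only on the dimension, and nothing is assumed beyond the splitting. For a fixed dissipation perturbed at order ε, the error is O(ε) in general and O(ε²) when the perturbation is Hamiltonian. For the optical pumping model of Mirrahimi and Rouchon, their own slow equation remains accurate for all times, and not only up to times of order 1/ε. An explicit example shows that the order δ is optimal and that the constant must grow with the dimension.

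## I. Introduction

In optical pumping, reservoir engineering and metastable systems, the modes of the Lindblad generator $L$ fall into two families:

- fast modes, damped at rate at least $\gamma_f$;
- slow modes, damped at rate at most $\gamma_s\ll\gamma_f$, which may oscillate at any frequency.

One wants to discard the first family and still have a quantum master equation. Mirrahimi and Rouchon [1] did this for $N$ ground states coupled to one excited state of lifetime $\epsilon$, with error $O(\epsilon)$ on times of order $1/\epsilon$. Second-order Lindblad models were later derived for wider classes [2], [3]. The conjecture of [3] that the Lindblad form persists at all orders was refuted in [4].

Later results either give up the Lindblad form or limit the time range. Burgarth et al. [5] obtain an error $O(\epsilon)$ for all times, with an effective generator that is in general not Lindbladian. Grigoletto et al. [6] obtain a Lindbladian for general perturbations, with finite-time bounds. Outside perturbation theory, the structure of the slow states was discussed in [7], and Kitaev [8] factorized almost idempotent channels approximately through a C\*-algebra. Li, Lin and Ragone [9] built from this a discrete-time reduced model, with error bounds that grow linearly in the number of steps. Time-uniform bounds for weak coupling to a bath, a different problem, are given in [10].

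The main contribution of this paper is that complete positivity and validity for all times can always be had together. Theorem 1 gives a reduced Lindbladian $G$ and channels $E,D$ such that, in dimension $d$,
$$\|e^{tL}-Ee^{tG}D\|\le C_d\Big(\frac{\gamma_s}{\gamma_f}+e^{-\gamma_ft/2}\Big)\qquad\text{for all }t\ge0 .$$
The slow modes may contain any number of further time scales. We eliminate them one at a time, as is done for classical Markov chains in [11], [12]. The exact slow generator need not be Lindbladian. We locate its negative part and cover it by a noise whose effect does not accumulate in time.

Section II recalls the structure of the undamped modes. Section III constructs the reduction and proves Theorem 1. Section IV applies it to singular perturbations and returns to the model of [1]. Section V proves optimality. The algebraic tools are collected in the Appendix.

## II. The master equation and its undamped modes

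Write $\mathcal K_K(\rho)=K\rho+\rho K^\dagger$ and $\mathrm{Ad}_V(\rho)=V\rho V^\dagger$. A channel is a completely positive (CP), trace-preserving map. A Lindbladian on an algebra $M=\bigoplus_aB(\mathcal H_a)$ is the generator of a semigroup of channels. Maps carry the norm induced by the trace norm.

Let $L_0=\mathcal K_K+\sum_j\mathrm{Ad}_{J_j}$ be a Lindbladian on $B(\mathcal H)$. We use the following structure theorem ([13]; see also [6, Sec. 3]). There is a decomposition
$$\mathcal H=\mathcal H_R\oplus\mathcal H_T,\qquad \mathcal H_R=\bigoplus_a\mathcal H_a\otimes F_a,$$
with faithful states $\sigma_a$ on $F_a$, such that the imaginary eigenvalues of $L_0$ are semisimple and their eigenvectors span
$$\bigoplus_aB(\mathcal H_a)\otimes\sigma_a .\tag{1}$$
The spectral projection onto (1) is $P_0=E_0D_0$. Here $E_0(\oplus\rho_a)=\oplus\,\rho_a\otimes\sigma_a$, and $D_0$ is a channel onto $M$ with $D_0E_0=1$. Finally, $L_0E_0=-iE_0[h,\cdot]$ for a Hermitian $h=\oplus h_a$.

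By (A6), each subspace $\psi\otimes F_a$ is invariant under $K+ih$ and the $J_j$. Hence, on $\mathcal H_a\otimes F_a$,
$$K=-ih_a\otimes1+1\otimes k_a,\qquad J_j=1\otimes l_{aj}.\tag{2}$$
The family $(k_a,l_{aj})$ is irreducible, since a proper invariant subspace would carry a stationary state other than $\sigma_a$.

## III. Slow/fast reduction

Theorem 1 will be proved by contradiction, along a sequence of generators. In this section all objects depend on an index $n$, and we use the conventions of the Appendix. In brief:

- $\mathcal O$ is the ring of bounded scalars and $\mathfrak m$ the ideal of those tending to zero.
- A *lattice* is a finitely generated $\mathcal O$-module of bounded operators.
- $\langle\mathfrak X\rangle$ is the $\mathcal O$-span of the maps $\rho\mapsto a\rho b^\dagger$ with $a,b\in\mathfrak X$.
- $\mathrm{Kr}\,\Phi$ is the lattice spanned by the Kraus operators of $\Phi$.

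### A. One elimination step

Let $\mathbb T$ be a torus of unitaries of $\mathcal H$, independent of $n$. It will record the oscillations found at faster scales. A map is *covariant* if it commutes with $\mathrm{Ad}_g$ for all $g\in\mathbb T$. We call
$$L=\mathcal K_K+\mathcal J+T$$
a *prepared generator* if:

- $K$ is bounded and commutes with $\mathbb T$, and $\mathcal J$ is bounded, CP and covariant;
- $T$ is covariant, preserves Hermiticity and lies in $\mathfrak m\langle\mathfrak A\rangle$, where $\mathfrak A$ is the smallest unital $\mathcal O$-algebra containing $\mathrm{Kr}\,\mathcal J$ and stable under $[K,\cdot]$;
- $L^\dagger u=0$ for some Hermitian $u\to1$.

The limit $L^0$ is then a Lindbladian, and we use the notation of Section II for it. Let $\Pi$ be the spectral projection of $L$ for the eigenvalues with imaginary limit. Put $\mathcal H'=\bigoplus_a\mathcal H_a$, with block projections $\pi_a$, and $\mathbb E=\sum_a\mathrm{Ad}_{\pi_a}$. Maps defined on $M$ are extended to $B(\mathcal H')$ by composing with $\mathbb E$.

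**Proposition 1.** *There exist an algebra $\mathfrak B\supset\mathfrak A$ that is a lattice, bounded operators $v:\mathcal H'\to\mathcal H$ and $w:\mathcal H\to\mathcal H'$ with $wv=1$ and $vw\in\mathfrak B$, and maps $W:M\to B(\mathcal H)$, $W^\sharp:B(\mathcal H)\to M$, as follows. Put $\mathfrak E=\mathfrak Bv$, $\mathfrak D=w\mathfrak B$, $\mathfrak C=w\mathfrak Bv$.*

*(a) $\mathfrak C=\bigoplus_a\mathcal O\pi_a\oplus\Lambda$, where $\Lambda$ consists of the elements with traceless diagonal blocks, and $\eta:=\|\Lambda\|^2\to0$. Put $\Lambda_2=\Lambda\Lambda+\eta\mathfrak C$.*

*(b) $W\in\langle\mathfrak E\rangle$, $W^\sharp\in\langle\mathfrak D\rangle$, $W\to E_0$, $W^\sharp W=1$ and $WW^\sharp=\Pi$. The classes of $W$ modulo $\mathfrak E\Lambda$ and of $W^\sharp$ modulo $\Lambda\mathfrak D$ are positive definite.*

*(c) On $M$,*
$$A:=W^\sharp LW=\mathcal K_{K_1}+\mathcal J_1+T_1,$$
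*where $K_1\in M$, $K_1\to-ih$, $T_1\in\langle\Lambda_2\rangle$, and $\mathcal J_1$ is CP with $\mathrm{Kr}\,\mathcal J_1\subset\Lambda\subset\mathrm{Kr}\,\mathcal J_1+\Lambda_2$.*

*(d) $\mathbb T$ acts on $\mathcal H'$, and $W,W^\sharp$ intertwine the two actions. Let $\mathbb T'$ be the torus generated by this action, the $e^{ith}$ and the $e^{it\pi_a}$. Then $K_1$ commutes with $\mathbb T'$, and $\mathcal J_1,T_1$ are $\mathbb T'$-covariant.*

*Proof.* **Step 1: choice of $v$ and $w$.** View $\mathcal H$ as a module over $K^0$ and the limit algebra $\mathfrak A^0$, and let $V$ be a composition factor. The image of $\mathfrak A^0$ in $\mathrm{End}\,V$ is normalized by $e^{tK^0}$, and so is its radical. The radical thus maps $V$ onto a proper submodule, and must vanish.

Derivations of a semisimple algebra are inner. So, on $V$, some $K^0-k$ with $k\in\mathfrak A^0$ commutes with $\mathfrak A^0$, hence also with $K^0$. By Schur's lemma it is a scalar. Therefore $V$ is a simple $\mathfrak A^0$-module. In particular, $\mathfrak A^0$ acts on $F_a$ as all of $B(F_a)$.

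If $V\cong F_a$ as an $\mathfrak A^0$-module, then $K^0$ and $k_a$ induce the same derivation, so $K^0=k_a+\kappa$ on $V$ with $\kappa$ scalar. The generator induced on $B(V)$ is that of $B(F_a)$ shifted by $2\,\mathrm{Re}\,\kappa$. Thus $\mathrm{Re}\,\kappa=0$ for factors of $\mathcal H_R$, and $\mathrm{Re}\,\kappa<0$ for factors of $\mathcal H/\mathcal H_R$. The $F_a$ are pairwise non-isomorphic, because an isomorphism $S:F_a\to F_b$ would give undamped modes $|\psi_b\rangle\langle\psi_a|\otimes S\sigma_a$ outside (1).

Being connected, $\mathbb T$ preserves each block $\mathcal H_a\otimes F_a$ and each isomorphism class of simple $\mathfrak A^0$-modules. It acts on $B(F_a)$ by \*-automorphisms, which fix $k_a$ and some rank-one projection $p_a=|f_a\rangle\langle f_a|$.

Choose constants $c_a>0$ whose mutual distances exceed all the numbers $|\mathrm{Re}\,\kappa|$. By Wedderburn's theorem, some $b\in\mathfrak A$ has a limit acting as $c_ap_a-k_a$ on $F_a$, and as $0$ on all other simple modules. After averaging, $b$ commutes with $\mathbb T$.

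Put $y=K+b$. The eigenvalues of $y^0$ with real part $c_a$ come exactly from the subspace $\mathcal H_a\otimes f_a$, on which $y^0=c_a-ih_a$. We identify this subspace with $\mathcal H_a$, so that $\mathbb T$ acts on $\mathcal H'$.

For each such eigenvalue $\mu$, let $Q_\mu$ be the Riesz projection of $y$ for the eigenvalues tending to $\mu$. Let $Q_a$ be the sum of the $Q_\mu$ with $\mathrm{Re}\,\mu=c_a$. Define
$$v=\sum_\mu Q_\mu Q_\mu^0\big|_{\mathcal H'},\qquad w=v^{-1}\sum_aQ_a,\qquad x=wyv-\sum_ac_a\pi_a .$$
Then $v$ tends to the inclusion, $v\pi_aw=Q_a$, $x$ commutes with $\mathbb T'$, and $x\to-ih$.

**Step 2: the corner algebra.** Let $\mathfrak B$ be generated by $\mathfrak A$ and the $Q_a$. It is stable under $\mathbb T$ and $[y,\cdot]$, hence under $[K,\cdot]$. It follows that $\mathfrak E$ is stable under $\xi\mapsto K\xi-\xi x$, and that the algebra $\mathfrak C$ is stable under $[x,\cdot]$. By (A2), $\mathfrak C$ is also stable under the eigenprojections of $[h,\cdot]$, hence under $\mathbb T'$.

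On $\mathcal H_R$, limits of elements of $\mathfrak B$ act only on the factors $F_a$, and $Q_a^0=1\otimes p_a$. So the limit of $\mathfrak C$ is $\bigoplus_a\mathbb C\pi_a$, which proves (a).

The space $\bar\Lambda=\Lambda/\mathfrak m\Lambda$ is an ideal of $\mathfrak C/\mathfrak m\mathfrak C$. Its elements are nilpotent by Cayley–Hamilton, so it is a nilpotent algebra. Also, $\Lambda_2$ is an ideal of $\mathfrak C$ with image $\bar\Lambda^2$.

**Step 3: the exact slow generator.** Let $\Pi'_\omega$ be the eigenprojection of $-i[h,\cdot]$ on $M$ for the eigenvalue $i\omega$. Let $\Pi_\omega$ be the corresponding Riesz projection of $L$. As in the Bloch construction used in [5], put
$$W=\sum_\omega\Pi_\omega\mathrm{Ad}_v\Pi'_\omega,\qquad \widehat W=\sum_\omega\Pi'_\omega\mathrm{Ad}_w\Pi_\omega .$$
The operator $Z\mapsto LZ-Z\mathcal K_x$ preserves $\langle\mathfrak E\rangle$. Its Riesz projection at the limit eigenvalue $0$ sends $\mathrm{Ad}_v\mathbb E$ to $W$. Thus $W\in\langle\mathfrak E\rangle$ by (A2), and similarly $\widehat W\in\langle\mathfrak D\rangle$.

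We have $W\to E_0$. The map $\widehat WW\in\langle\mathfrak C\rangle$ tends on block $a$ to the scalar $s_a=\langle f_a|\sigma_a|f_a\rangle>0$. Put $W^\sharp=(\widehat WW)^{-1}\widehat W\in\langle\mathfrak D\rangle$. Then $W^\sharp W=1$ and $WW^\sharp=\Pi$.

The map $A-\mathcal K_x=W^\sharp(LW-W\mathcal K_x)$ lies in $\langle\mathfrak C\rangle$, is $\mathbb T'$-covariant and tends to zero. Splitting it according to (a) gives
$$A=\mathcal K_{K_1}+\mathcal N,\qquad K_1-x\in\mathfrak C\cap M,\qquad \mathcal N=\mathbb E\mathcal N\mathbb E\in\langle\Lambda\rangle .$$
Both terms are covariant, $K_1$ commutes with $\mathbb T'$, and $K_1\to-ih$. The derivation $\partial=[K_1+ih,\cdot]$ is nilpotent on $\bar\Lambda$, because its eigenvalues tend to zero.

**Step 4: strict positivity.** This step is a Perron–Frobenius argument in the spirit of [14]. Fix $a$, and a left ideal $I\subset\bar\Lambda\pi_a$ of $\mathfrak C/\mathfrak m\mathfrak C$ stable under $[K_1,\cdot]$. Consider the finite-dimensional complex space
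$$V_I=\mathfrak E\pi_a/(\mathfrak m\mathfrak E\pi_a+\mathfrak EI).$$
The algebra $\mathfrak B$ acts on it by left multiplication, and so does the operator $\mathbf K:\xi\mapsto K\xi-\xi K_1$.

Let $J_j$ be Kraus operators of $\mathcal J$. On matrices over $V_I$, the map $Z\mapsto LZ-Z\mathcal K_{K_1}$ induces
$$\mathcal S=\mathcal K_{\mathbf K}+\sum_j\mathrm{Ad}_{J_j}.$$
This generates a CP semigroup, and its spectrum lies in $\mathrm{Re}\,z\le0$.

Let $X_0$ and $X$ be the classes of $\mathrm{Ad}_{v\pi_a}$ and $W\mathrm{Ad}_{\pi_a}$. Then $X$ is the spectral component of $X_0$ at $0$, and $\mathcal SX$ is the class of $W\mathcal N\mathrm{Ad}_{\pi_a}$. If $\mathcal S^2X=0$, then as $z\downarrow0$,
$$0\le z(z-\mathcal S)^{-1}X_0=X+z^{-1}\mathcal SX+O(z).\tag{3}$$

Define a functional $\tau$ on $V_I$ by $\pi_aw\xi\to\tau(\xi)\pi_a$. For a functional $\tau$ and a matrix $Y$, write $\tau[Y]=(\tau\otimes\bar\tau)(Y)$. Then $\tau[X]=s_a$. We claim that
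$$Y\ge0,\quad\mathcal SY=0,\quad\tau[Y]>0\quad\Longrightarrow\quad Y>0.\tag{4}$$
By (A6), the support of $Y$ is invariant under $\mathbf K$ and the $J_j$. Taking commutators, it is invariant under $\mathfrak A$, hence under $\mathbf K+b$. Left multiplication by each $Q_c$ is a Riesz projection of $\mathbf K+b$, since $K_1$ has imaginary limit spectrum. So the support is a $\mathfrak B$-submodule.

The support contains some $\xi$ with $\tau(\xi)\ne0$. Then $\pi_aw\xi$ is invertible in $\pi_a\mathfrak C\pi_a$, and
$$v\pi_a=\big(v(\pi_aw\xi)^{-1}\pi_aw\big)\xi\in\mathfrak B\xi .$$
The support is therefore all of $V_I$, which proves (4).

Take first $I=\bar\Lambda\pi_a$. Then $\mathcal SX=0$, and (3), (4) give $X>0$. This is the assertion of (b) for $W$. Exchanging left and right gives the assertion for $W^\sharp$: modulo $\Lambda\mathfrak D$, it differs from $\widehat W$ only by the factors $s_a^{-1}$.

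Next we prove that
$$\varphi[\mathcal N]>0\quad\text{for every nonzero functional }\varphi\text{ on }\bar\Lambda/(\bar\Lambda^2+\partial\bar\Lambda).\tag{5}$$
Since $\mathcal N=\mathbb E\mathcal N\mathbb E$ is covariant, we may assume that $\varphi$ is supported on one block $\pi_c\bar\Lambda\pi_a$ and one eigenspace of $[h,\cdot]$. Choose $\ell$ in that block and eigenspace with $\varphi(\ell)=1$, and take $I=\ker\varphi\cap\bar\Lambda\pi_a$.

Let $X_1$ be the class of $W\mathrm{Ad}_\ell$. Then $\mathcal SX=\varphi[\mathcal N]X_1$. Moreover, $\mathcal SX_1$ is the class of $W(\mathcal N\mathrm{Ad}_\ell+[\mathcal K_{K_1},\mathrm{Ad}_\ell])$. This class is zero, because $\bar\Lambda\ell\subset I$ and $[K_1,\ell]$ is an imaginary multiple of $\ell$ modulo $I$.

Let $\chi(\xi)$ be the value of $\varphi$ on the $\Lambda$-component of $w\xi$. Then $\chi[X_1]=s_c>0$ and $\tau[X_1]=0$. By (3), $\varphi[\mathcal N]\ge0$.

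Suppose that $\varphi[\mathcal N]=0$. Then $X\ge0$ and $\mathcal SX=0$. There is a largest $t\ge0$ with $X-tX_1\ge0$, because $\chi[X_1]>0$. For this $t$, the matrix $X-tX_1$ is singular and satisfies the hypotheses of (4). This contradiction proves (5).

**Step 5: change of coordinates.** There is a Hermitian matrix $Y$ over $\bar\Lambda/\bar\Lambda^2$ with
$$\mathcal N+\partial Y+Y\partial^\dagger>0 .$$
Otherwise, convex separation gives a nonzero positive semidefinite form $Z$ on $\bar\Lambda/\bar\Lambda^2$ for which $\partial$ is skew, and whose pairing with $\mathcal N$ is $\le0$. A skew nilpotent operator vanishes modulo $\ker Z$. So $Z=\sum_i|\varphi_i|^2$ with $\varphi_i\partial=0$, contradicting (5).

Lift $Y$ to a Hermiticity-preserving element of $\langle\Lambda\rangle$. After averaging and composing with $\mathbb E$ on both sides, it is a covariant map on $M$ and the inequality still holds. Replace $W$ by $W(1+Y)$ and $W^\sharp$ by $(1+Y)^{-1}W^\sharp$. This preserves (b), and $A$ becomes
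$$\mathcal K_{K_1}+\mathcal N+[\mathcal K_{K_1},Y]\pmod{\langle\Lambda_2\rangle}.$$
Apply (A5) to $\mathcal N+[\mathcal K_{K_1},Y]$ and symmetrize in the same way. This gives (c) and (d). ∎

### B. The next time scale

Write $K_1=\alpha+K_2$, with $\alpha\in\mathrm{Lie}\,\mathbb T'$ and $K_2$ orthogonal to $\mathrm{Lie}\,\mathbb T'$ for the real Hilbert–Schmidt product. Put $r=\|K_2\|+\eta$. Then $r\to0$, and (c) gives $\|\mathcal J_1\|\asymp\eta$ and $T_1=O(\eta^2)$.

If $r=0$, then $A=\mathcal K_\alpha$ is Hamiltonian and we stop. Otherwise define, on $B(\mathcal H')$,
$$L'=r^{-1}(\mathcal K_{K_2}+\mathcal J_1+T_1)+\mathbb E-1,\qquad\text{so that}\quad A=\mathcal K_\alpha+rL'\ \text{ on }M.\tag{6}$$
Primes will denote the objects attached to $L'$. Its algebra $\mathfrak A'$ contains the $\pi_a$ and $r^{-1/2}\mathrm{Kr}\,\mathcal J_1$.

A nilpotent algebra is generated by any set that spans it modulo its square. By (c) and (A1), $\Lambda$ is therefore spanned by the $\Lambda$-components of products of elements of $\mathrm{Kr}\,\mathcal J_1$. Hence
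$$\Lambda\subset\sqrt r\,\mathfrak A',\qquad\Lambda_2\subset r\,\mathfrak A'.\tag{7}$$
In particular $T_1/r\in\mathfrak m\langle\mathfrak A'\rangle$. The $\mathbb T'$-average $u'$ of $W^\dagger u$ tends to $1$ and satisfies $A^\dagger u'=0=L'^\dagger u'$. So $L'$ is a prepared generator with torus $\mathbb T'$. It commutes with $\mathbb E$ and damps $\ker\mathbb E$ at a rate of order one, so its slow modes lie in $M$.

The iteration stops after finitely many steps. To see this, suppose that the limit of $L'|_M$ were $\mathcal K_{\alpha_0}$ with $\alpha_0\in\mathrm{Lie}\,\mathbb T'$. The splitting into a $\mathcal K$-term and a term with traceless Kraus operators is unique, up to adding imaginary combinations of the $\pi_a$ to $K$. So $\eta/r\to0$, and $K_2/r$ would tend to a unit vector that lies in $\mathrm{Lie}\,\mathbb T'$ and is orthogonal to it. This is absurd.

Thus either the limit of $L'|_M$ has a damped mode, and $\dim M$ decreases at the next step, or it is a new Hamiltonian, and the torus gains a dimension on the same space. Both can happen only finitely often.

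### C. A noise that does not accumulate

**Proposition 2.** *For every prepared generator $L$, we have $\sup_{t\ge0}\|e^{tL}\|=O(1)$. Moreover, there is a bounded covariant CP map $\Phi$ such that:*

*(i) $\mathrm{Kr}\,\Phi$ is an $\mathfrak A$-bimodule containing $1$;*

*(ii) $\sup_{t\ge0}\|e^{t(L+\theta(\Phi-1))}-e^{tL}\|=O(\theta)$ whenever $0\le\theta\to0$.*

*If $\Psi=r\Phi'\mathbb E$, with $\Psi=0$ when $r=0$, then also*

*(iii) $\Lambda_2\subset\sqrt\eta\,\mathrm{Kr}\,\Psi$.*

*Proof.* We use induction on the number of remaining steps. Boundedness follows from (6) and $e^{tL}\Pi=We^{tA}W^\sharp$.

Put $\mathfrak L=\mathrm{Kr}\,\Psi=\sqrt r\,\mathrm{Kr}\,\Phi'$. By (7) and (i) for $L'$,
$$\Lambda\subset\mathfrak L,\qquad\Lambda\mathfrak L+\mathfrak L\Lambda\subset\mathfrak m\mathfrak L.\tag{8}$$
These inclusions are trivial if $r=0$.

By (b) and (A5), $W=W_++W_-$ with $W_+$ CP, $W_-\in\langle\mathfrak E\Lambda\rangle$ and $\mathrm{Kr}\,W_++\mathfrak E\Lambda=\mathfrak E$. Split $W^\sharp$ in the same way. By (8) and (A1), $W_+\Psi W_+^\sharp$ has Kraus lattice $\mathfrak E\mathfrak L\mathfrak D$. It differs from $W\Psi W^\sharp$ by an element of $\mathfrak m\langle\mathfrak E\mathfrak L\mathfrak D\rangle$. By (A4), $W\Psi W^\sharp$ is CP with the same Kraus lattice.

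Since $\Pi-W_+W_+^\sharp\in\langle\mathfrak E\Lambda\mathfrak D\rangle$, the map
$$\Phi_1=(1-Cr)\Pi+C\,W\Psi W^\sharp$$
is CP for a large constant $C$, with Kraus lattice $\mathfrak E\mathfrak D+\mathfrak E\mathfrak L\mathfrak D$.

Let $\mathcal F$ be a covariant CP map with $\mathrm{Kr}\,\mathcal F=\mathfrak B$, obtained by averaging $\sum\mathrm{Ad}_\beta$ over $\mathbb T$, where $\beta$ runs over a basis of $\mathfrak B$. The lattice $\mathfrak E\mathfrak D$ is an ideal of $\mathfrak B$, and $\Pi\in\langle\mathfrak E\mathfrak D\rangle$. Hence $(1-\Pi)\mathcal F(1-\Pi)-\mathcal F\in\langle\mathfrak E\mathfrak D\rangle$. For a small constant $c>0$, the map
$$\Phi=\Phi_1+c(1-\Pi)\mathcal F(1-\Pi)$$
is therefore CP, with $\mathrm{Kr}\,\Phi=\mathfrak B+\mathfrak E\mathfrak L\mathfrak D$. This proves (i).

The map $\Phi$ commutes with $\Pi$. On $\ker\Pi$, (ii) follows from Duhamel's formula and uniform exponential stability. On the range of $\Pi$, the generator $L+\theta(\Phi-1)$ is conjugate through $W$ to
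$$A+C\theta(\Psi-r)=\mathcal K_\alpha+r\big(L'+C\theta(\Phi'-1)\big)\big|_M .\tag{9}$$
The Hamiltonian term $\mathcal K_\alpha$ commutes with the rest, so (ii) follows by induction. If $r=0$, the generator is unchanged on this range.

If $\eta=0$, (iii) is trivial. If $\eta\asymp r$, it follows from (7). Suppose then that $0<\eta=o(r)$.

The limit of $L'|_M$ is Hamiltonian, so the next step keeps the same blocks. In that step $Q'_a=\pi_a$, $\mathfrak B'=\mathfrak A'$, and $v'$ is block diagonal with inverse $w'$. The generators of $\mathfrak A'$ other than the $\pi_a$ have norm $O(\sqrt{\eta/r})$. Hence $v'\Lambda'w'\supset r^{-1/2}\Lambda$ and $\eta'\asymp\eta/r$. Using (iii) for $L'$ and $\mathrm{Kr}\,\Phi'\supset v'\mathfrak L'w'$, we get
$$\Lambda\Lambda\subset r\,v'\Lambda'\Lambda'w'\subset r\sqrt{\eta/r}\ \mathrm{Kr}\,\Phi'=\sqrt\eta\,\mathfrak L .$$
Finally, $\sqrt\eta\,\mathfrak C\subset\sqrt r\,\mathfrak A'\subset\mathfrak L$, which completes (iii). ∎

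### D. The approximation theorem

**Theorem 1.** *For each $d$ there is a constant $C_d$ with the following property. Let $L$ be a Lindbladian on $B(\mathbb C^d)$, let $\gamma_f>0$ and $0\le\gamma_s\le\gamma_f/2$, and suppose that every eigenvalue satisfies $\mathrm{Re}\,\lambda\ge-\gamma_s$ or $\mathrm{Re}\,\lambda\le-\gamma_f$. Let $\Pi$ be the spectral projection for the first group, and put $\delta=\gamma_s/\gamma_f$.*

*Then there are an algebra $M=\bigoplus_aB(\mathcal H_a)$ of dimension $\mathrm{rank}\,\Pi$, a Lindbladian $G$ on $M$, and channels $E:M\to B(\mathbb C^d)$, $D:B(\mathbb C^d)\to M$ such that*
$$\|DE-1\|\le C_d\,\delta,\qquad\sup_{t\ge0}\|e^{tL}\Pi-Ee^{tG}D\|\le C_d\,\delta .\tag{10}$$
*Moreover, $\|e^{tL}(1-\Pi)\|\le C_d\,e^{-\gamma_ft/2}$.*

**Remark 1.** There is no reference generator, no bound on $\|L\|$, and no lower bound on the slow rates or on frequency differences. The theorem is compatible with the obstructions of [4], [5], because $G$ is not required to have exactly the slow spectrum of $L$.

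*Proof.* The channel $e^{L/\gamma_f}$ has no eigenvalue with $e^{-1}<|z|<e^{-1/2}$. By Cramer's rule, its resolvent on $|z|=e^{-3/4}$ is bounded in terms of $d$. Cauchy's formula then gives the last assertion, and a bound on $\|\Pi\|$.

Suppose that (10) holds with no constant. For each $n$, choose data for which it fails with the constant $n$. The left-hand sides of (10) are bounded in terms of $d$ for any choice of $M,G,E,D$, so $\delta\to0$. We will construct a reduction with error $O(\delta)$, which is a contradiction.

We may assume $\Pi\neq1$, since otherwise $G=L$ works. Rescale time so that $\|L\|=1$. Then $L$ is a prepared generator, with $T=0$, $u=1$ and trivial torus.

*Choice of the step.* Iterate (6), indexing the steps by $j=0,1,\dots$, and put $\nu_0=1$, $\nu_{j+1}=\nu_jr_j$. The accumulated Hamiltonian terms commute with all later steps and do not change real parts of eigenvalues. So the eigenvalues of $L$ discarded at step $j$ satisfy $-\mathrm{Re}\,\lambda\asymp\nu_j$, and those retained satisfy $\mathrm{Re}\,\lambda=o(\nu_j)$.

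Let $k$ be the last step at which a fast eigenvalue is discarded. Then $\gamma_f=O(\nu_k)$. Since $\delta\to0$, the eigenvalues retained after step $k$ are exactly the slow ones. Put
$$\mathbf W=W_0\cdots W_k,\qquad\mathbf W^\sharp=W_k^\sharp\cdots W_0^\sharp .$$
From now on, unindexed symbols $M,A,\eta,\nu,\Psi,r$ refer to step $k$. We have $\mathbf W^\sharp\mathbf W=1$ and
$$e^{tL}\Pi=\mathbf We^{t\mathbf A}\mathbf W^\sharp,\qquad\mathbf A=\mathcal K_{\tilde\alpha}+\nu A,$$
where $\tilde\alpha$ belongs to the Lie algebra of the torus $\mathbb T'$ produced by step $k$.

*The estimate $\eta=O(\delta)$.* The Kraus operators of $\mathcal J_1$ have traceless diagonal blocks. So the trace of $A$, as a map on $M$, is
$$\mathrm{tr}\,A=\sum_a2\dim\mathcal H_a\ \mathrm{Re}\,\mathrm{Tr}(\pi_aK_1)+O(\eta^2).$$
Multiplying $A^\dagger u'=0$ by $\pi_au'^{-1}$ and taking the trace gives
$$2\,\mathrm{Re}\,\mathrm{Tr}(\pi_aK_1)=-\mathrm{Tr}\big(\pi_a\mathcal J_1^\dagger(1)\big)+o(\eta).$$
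Thus $-\mathrm{tr}\,A\asymp\eta$. But $\nu\,\mathrm{tr}\,A$ is the sum of the slow eigenvalues. Hence $\nu\eta=O(\gamma_s)$, and $\eta=O(\delta)$.

*Complete positivity of the generator.* By (iii), $T_1\in\eta\langle\mathrm{Kr}\,\Psi\rangle$. So $T_1+C\eta\Psi$ is CP for a large constant $C$, and
$$G_1=\mathbf A+C\nu\eta(\Psi-r)$$
generates a CP semigroup on $M$. By (9) and (ii) applied to $L'$,
$$\sup_{t\ge0}\|e^{tG_1}-e^{t\mathbf A}\|=O(\eta).\tag{11}$$

*Complete positivity of the two maps.* Put $\mathbf E=\mathfrak E_0\cdots\mathfrak E_k$. For $j<k$, (7) gives $\Lambda_j\mathfrak E_{j+1}\subset\mathfrak m\mathfrak E_{j+1}$. So, modulo $\mathbf E\Lambda_k$, the class of $\mathbf W$ is that of the CP map $W_{0,+}\cdots W_{k,+}$, whose Kraus operators span the quotient. This class is positive definite. By (A5), $\mathbf W=E_++O(\eta)$ with $E_+$ CP. In the same way, $\mathbf W^\sharp=D_++O(\eta)$ with $D_+$ CP.

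*Trace preservation.* The observable $\mathbf u=\mathbf W^\dagger1$ tends to $1$ and satisfies $\mathbf A^\dagger\mathbf u=0$. By (11), the long-time average $\tilde u$ of $e^{tG_1^\dagger}\mathbf u$ equals $\mathbf u+O(\eta)$, and $G_1^\dagger\tilde u=0$. With $S=\mathrm{Ad}_{\tilde u^{1/2}}$, the generator $G=SG_1S^{-1}$ is therefore a Lindbladian.

The CP maps $E_+S^{-1}$ and $SD_+$ preserve the trace up to $O(\eta)$; for the second, use $(\mathbf W^\sharp)^\dagger\mathbf u=\Pi^\dagger1=1$. Composing each such map $\Theta$ on the right with $\mathrm{Ad}_{(\Theta^\dagger1)^{-1/2}}$ gives channels
$$E=\mathbf WS^{-1}+O(\eta),\qquad D=S\mathbf W^\sharp+O(\eta).$$
Together with (11), this proves (10) with error $O(\eta)=O(\delta)$. ∎

In practical terms, $G$ is the exact slow generator, in suitable coordinates, plus a noise of strength $O(\delta)$. The noise is weighted on each slower time scale by the rate of that scale. This is why it restores complete positivity without producing a drift.

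## IV. Physical interpretation

In the usual setting of adiabatic elimination, a fixed dissipation $L_0$ is weakly perturbed. Let $M_0,E_0,D_0$ be attached to $L_0$ as in Section II.

**Corollary 1.** *For every Lindbladian $L_0$ there are $C,c>0$ as follows. If $L$ is a Lindbladian with $\epsilon=\|L-L_0\|\le c$, there is a Lindbladian $G$ on $M_0$ with*
$$\sup_{t\ge0}\|e^{tL}E_0-E_0e^{tG}\|\le C\epsilon .$$
*If $L-L_0$ is Hamiltonian, there are in addition channels $E=E_0+O(\epsilon)$ and $D=D_0+O(\epsilon)$ with*
$$\|e^{tL}-Ee^{tG}D\|\le C(\epsilon^2+e^{-ct})\qquad\text{for all }t\ge0 .$$

*Proof.* The imaginary eigenvalues of $L_0$ are semisimple. So Theorem 1 applies with $\gamma_f$ constant, $\gamma_s=O(\epsilon)$ and $\Pi=P_0+O(\epsilon)$.

If $L=L_0-i[H,\cdot]$, then $\mathrm{Re}\,\mathrm{tr}(L\Pi)$ is an analytic function of $H$ near $0$. It is nonpositive and vanishes at $H=0$. It is therefore $O(\epsilon^2)$, and so is $\gamma_s$.

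It remains to identify $M$ with $M_0$. The channels $\Theta=D_0E$ and $\Theta'=DE_0$ are mutually inverse up to $O(\epsilon)$. We show that $\Theta$ is within $O(\epsilon)$ of a \*-isomorphism, arguing along a sequence $\epsilon\to0$.

The limit of $\Theta$ is a channel whose inverse is a channel, hence a \*-isomorphism. So we may assume $M=M_0$ and $\Theta,\Theta'\to1$. Denote by $\Theta_{ba}$ the component of $\Theta$ from block $a$ to block $b$. Each $\Theta'_{bb}$ has a Kraus operator $V_b\to1$, and in the CP order
$$\mathrm{Ad}_{V_b}\Theta_{ba}\le(\Theta'\Theta)_{ba}.$$
Hence $\Theta_{ba}=O(\epsilon)$ for $b\ne a$, and all eigenvalues but one of the Choi matrix of $\Theta_{aa}$ are $O(\epsilon)$. By trace preservation, $\Theta=\mathrm{Ad}_U+O(\epsilon)$ with $U\in M_0$ unitary.

Absorbing $\mathrm{Ad}_U$ gives $\Theta,\Theta'=1+O(\epsilon)$. Since $ED=P_0+O(\epsilon)$, it follows that $E=E_0+O(\epsilon)$ and $D=D_0+O(\epsilon)$. Both estimates now follow from Theorem 1. ∎

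The generator $G$ cannot in general be replaced by the second-order one. Take a Hamiltonian chain $g_1\leftrightarrow e_1\leftrightarrow e_2$, with fast decays $e_1\to g_1$ and $e_2\to g_2$. The second-order equation leaves $|g_1\rangle$ stationary, whereas the true state converges to $|g_2\rangle$.

With a single excited state this cannot happen. The model of [1], with $\hbar=1$, has a constant Hamiltonian $H$ and jump operators $|g_k\rangle\langle e|$ with rates $\Gamma_k/\epsilon>0$. Put $P=|e\rangle\langle e|$, $\Gamma=\sum_k\Gamma_k$ and
$$\sigma=\sum_k\frac{\Gamma_k}{\Gamma}|g_k\rangle\langle g_k|,\qquad H_s=(1-P)H(1-P),\qquad|\Omega\rangle=(1-P)H|e\rangle .$$
The slow equation of [1] is $\dot\rho_s=G_s\rho_s$, where
$$G_s\rho=\mathcal K_{K_s}\rho+\frac{4\epsilon}{\Gamma}\langle\Omega|\rho|\Omega\rangle\,\sigma,\qquad K_s=-iH_s-\frac{2\epsilon}{\Gamma}|\Omega\rangle\langle\Omega| .$$
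The full and slow photon-counting outputs are $y=\frac\Gamma\epsilon\langle e|\rho|e\rangle$ and $y_s=\frac{4\epsilon}\Gamma\langle\Omega|\rho_s|\Omega\rangle$.

**Theorem 2.** *Fix $H$ and the $\Gamma_k$. If $\rho(0)-\rho_s(0)=O(\epsilon)$, then, uniformly for all $t\ge0$,*
$$\rho(t)-\rho_s(t)=O(\epsilon),\qquad y(t)-y_s(t)=O(\epsilon^2+\epsilon^{-1}e^{-ct/\epsilon}).$$

*Proof.* The slow coordinate of [1] is $D_0\rho=(1-P)\rho(1-P)+\langle e|\rho|e\rangle\sigma$. Parametrize the slow invariant subspace by $W=\Pi E_0(D_0\Pi E_0)^{-1}$, and put $A=D_0LW$. The expansions in [1, Sec. III] give
$$W=E_0+O(\epsilon),\qquad A=G_s+O(\epsilon^2),$$
and show that the output of $W\rho_s$ is $y_s+O(\epsilon^2)$. The semigroup $e^{tA}=D_0e^{tL}W$ is uniformly bounded and preserves the trace. It suffices to prove that $e^{tA}-e^{tG_s}=O(\epsilon)$ uniformly in $t$.

Split the ground space into the bright space $\mathcal B=\mathrm{span}\{H_s^j\Omega\}$ and its orthogonal complement, the dark space $\mathcal D$. On operators supported in $\mathcal D$, both $A$ and $G_s$ equal $-i[H_s,\cdot]$.

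On $\mathcal B$, the spectrum of $H_s$ is simple and no eigenvector is orthogonal to $\Omega$. First-order perturbation theory gives $\|e^{TK_s}|_{\mathcal B}\|^2\le1/2$ for some $T=C/\epsilon$. Conditioning on the first jump, for every state $\rho$ we have
$$e^{TG_s}\rho=e^{TK_s}\rho\,e^{TK_s^\dagger}+\int_0^Tf(s)\,e^{(T-s)G_s}\sigma\,ds,$$
with $f\ge0$ and $\int_0^Tf\ge\frac12\mathrm{Tr}(\rho1_{\mathcal B})$. Note also that $\sigma\ge p(1-P)$, where $p=\min_k\Gamma_k/\Gamma$.

Suppose $\mathcal D\ne0$. The dark population never decreases, and during time $T$ it gains at least $p/2$ times the bright population. So $e^{sG_s}\rho$ is within $Ce^{-c\epsilon s}$ of an operator supported in $\mathcal D$. Hence
$$e^{tA}-e^{tG_s}=\int_0^te^{(t-s)A}(A-G_s)e^{sG_s}ds=O(\epsilon).$$

Suppose $\mathcal D=0$. From $\sigma\ge p\,e^{sG_s}\sigma$ we get $e^{TG_s}\rho\ge\frac p2e^{TG_s}\sigma$ for every state $\rho$. So $e^{sG_s}$ decays like $Ce^{-c\epsilon s}$ on traceless operators. The range of $A-G_s$ is traceless, hence
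$$e^{tA}-e^{tG_s}=\int_0^te^{(t-s)G_s}(A-G_s)e^{sA}ds=O(\epsilon).\qquad∎$$

## V. An explicit example

We now show that Theorem 1 is sharp, using a spectral obstruction as in [4], [5].

Fix $q\ge0$. Take three sectors $i\in\mathbb Z/3$, each with states $g_i,e_i,x_{i1},\dots,x_{iq}$, so that $d=3(q+2)$. The dissipation consists of unit-rate jumps
$$e_i\to x_{i1}\to\dots\to x_{iq}\to g_{i+1}$$
and of dephasing by the three sector projections. The Hamiltonian is $\epsilon\sum_i(|e_i\rangle\langle g_i|+|g_i\rangle\langle e_i|)$.

**Proposition 3.** *There is an absolute constant $c>0$ such that, for each $q$ and all sufficiently small $\epsilon$, this system has three slow modes with $\delta\asymp\epsilon^2$, and for every reduction with $\dim M=3$ one of the two errors in (10) is at least $c\,d\,\epsilon^2$.*

*Proof.* Put $\kappa=4\epsilon^2$. In one sector, the two populations and the imaginary part $m$ of the coherence obey
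$$\dot p_g=-2\epsilon m+\text{influx},\qquad\dot p_e=2\epsilon m-p_e,\qquad\dot m=\epsilon(p_g-p_e)-m/2 .$$
Closing the cycle shows that the slow eigenvalues solve
$$(1+2\lambda)(1+\lambda)^q\big(1+\lambda(1+\lambda)/\kappa\big)=\omega,\qquad\omega^3=1 .$$
They are $0$, $\kappa z$ and $\kappa\bar z$, where, for $\omega=e^{2\pi i/3}$,
$$z=(\omega-1)\big(1-\kappa((3+q)\omega-1)+O(\kappa^2)\big).$$
We may take $\gamma_s=2\kappa$ and $\gamma_f=1/4$. Moreover,
$$\arg z=\frac{5\pi}6-\frac{\sqrt3}2(3+q)\kappa+O(\kappa^2).$$

An algebra of dimension three is $\mathbb C^3$, so $G$ generates a three-state Markov chain. If its exit rates are $a_i$, its two other eigenvalues besides $0$ have sum $-\sum_ia_i$ and product at most $\sum_{i<j}a_ia_j\le\frac13(\sum_ia_i)^2$. They therefore lie in the sector $|\arg(-\mu)|\le\pi/6$, a classical bound [15]. Every point $z+2\pi ik$, $k\in\mathbb Z$, is at distance at least $c\,d\,\kappa$ from this sector.

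Suppose both errors in (10) are at most $\xi$, with $\xi$ small. The difference $e^{tL}\Pi-Ee^{tG}D$ has rank at most six. Taking traces gives, with absolute constants,
$$\mathrm{tr}\,e^{jG/\kappa}=1+e^{jz}+e^{j\bar z}+O(\xi),\qquad j=1,2 .$$
The numbers $e^z$ and $e^{\bar z}$ are separated by an absolute constant. So $G/\kappa$ has an eigenvalue within $O(\xi)$ of some $z+2\pi ik$. This forces $\xi\ge c'd\kappa$. ∎

Thus neither the order $\delta$ in Theorem 1 nor the order $\epsilon^2$ in Corollary 1 can be improved, and $C_d$ grows at least linearly with $d$.

## Conclusion

A gap in the damping rates suffices for a Lindblad reduced model to exist and to remain accurate for all times. The error is of the order of the ratio of the rates, and this is optimal.

The proof gives no explicit value of $C_d$, and it covers only time-independent generators. The constants in [8], [9] do not depend on the ambient dimension, under a hypothesis expressed in norm rather than through the spectrum. We do not know whether (10) holds under such a hypothesis with a constant depending only on $\mathrm{rank}\,\Pi$.

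## Appendix: Lattices and complete positivity

Fix a free ultrafilter on $\mathbb N$. A statement about objects indexed by $n$ is said to hold if it holds on a set belonging to the ultrafilter. Every bounded matrix $X$ then has a limit $X^0$. The symbols $\to$, $O$, $o$, $\asymp$ are understood in this sense, and a *constant* is independent of $n$.

Of any two elements of $\mathcal O$, one divides the other. Hence every lattice $\mathfrak X$ is a free module, and any lift of a basis of the complex space $\mathfrak X/\mathfrak m\mathfrak X$ is a basis of $\mathfrak X$. We write $\|\mathfrak X\|$ for the largest norm of a basis element, which is defined up to $\asymp$. A product of lattices means the span of the products.

**(A1)** If $\mathfrak Y\subset\mathfrak X$ and $\mathfrak Y+\mathfrak m\mathfrak X=\mathfrak X$, then $\mathfrak Y=\mathfrak X$ (Nakayama's lemma). Also, the span of any family of noncommutative polynomials, with constant coefficients, in finitely many bounded matrices is a lattice. To see this, apply Hilbert's basis theorem to matrices with indeterminate entries, and specialize. In particular $\mathfrak A$ and $\mathfrak B$ are lattices.

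**(A2)** The Riesz projection of a bounded operator, for a given set of limit eigenvalues, is a polynomial in that operator with coefficients in $\mathcal O$. So is its inverse, when its limit is invertible. Both facts follow from Cayley–Hamilton and Cauchy's formula. These operations therefore preserve invariant submodules and pass to quotients. An average over a torus is a finite linear combination of group elements, so it also preserves invariant submodules.

**(A3)** If $(\xi_i)$ is a basis of $\mathfrak X$, each $Z\in\langle\mathfrak X\rangle$ is uniquely of the form $Z(\rho)=\sum Z_{ij}\xi_i\rho\xi_j^\dagger$ with $Z_{ij}\in\mathcal O$. The map $Z$ preserves Hermiticity exactly when $(Z_{ij})$ is Hermitian, and is CP exactly when $(Z_{ij})\ge0$. For a submodule $\mathfrak Y$, the *class of $Z$ modulo $\mathfrak Y$* is the induced complex matrix over $\mathfrak X/(\mathfrak Y+\mathfrak m\mathfrak X)$.

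**(A4)** For bounded CP maps,
$$\mathrm{Kr}(\Phi+\Psi)=\mathrm{Kr}\,\Phi+\mathrm{Kr}\,\Psi,\qquad\mathrm{Kr}(\Phi\Psi)=\mathrm{Kr}\,\Phi\cdot\mathrm{Kr}\,\Psi .$$
In a basis of $\mathrm{Kr}\,\Phi$, the matrix of $\Phi$ has a positive definite limit. So if $Z\in\langle\mathrm{Kr}\,\Phi\rangle$ preserves Hermiticity, then $C\Phi+Z$ is CP, with Kraus lattice $\mathrm{Kr}\,\Phi$, for every large constant $C$. If $Z\in\mathfrak m\langle\mathrm{Kr}\,\Phi\rangle$, one may take $C=1$.

**(A5)** Let $Z\in\langle\mathfrak X\rangle$ preserve Hermiticity and have a positive definite class modulo $\mathfrak Y$. Then $Z=Z_++Z_-$, where $Z_+$ is CP, $\mathrm{Kr}\,Z_++\mathfrak Y=\mathfrak X$, and $Z_-\in\langle\mathfrak Y\rangle$.

Indeed, choose a basis whose first part lifts a basis of the quotient and whose second part lies in $\mathfrak Y$. The block $Z_{11}$ has a positive definite limit. Take for $Z_-$ the Schur complement $Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}$.

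**(A6)** If $X\ge0$ and $(\mathcal K_K+\sum_j\mathrm{Ad}_{J_j})X=0$, then the support of $X$ is invariant under $K$ and the $J_j$. Indeed, for $\psi\in\ker X$, taking the expectation in $\psi$ gives $J_j^\dagger\psi\in\ker X$. Applying the equation to $\psi$ then gives $XK^\dagger\psi=0$.
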